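\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Vmax}{\mathcal{V}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\shad}{sh}

\begin{document}

\title{Volumes of polytopes with $N$ facets in $\HH^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how large the volume of a convex polytope with $N$ facets in $\HH^n$ can be. For polytopes with $N$ vertices, Benjamini and Eldan proved a bound linear in $N$. We show that a linear bound in the number of facets holds if and only if $n\le 4$. The largest volume has order $N$ in $\HH^4$, order $N^{3/2}$ (up to a logarithm) in $\HH^5$, and order $N^{5/3}$ in $\HH^6$. For $n\ge 8$ we show that its exponent lies between $(n+4)/6$ and $(4n+5)/14$. The bounds previously available were $1$ and $\lfloor n/2\rfloor$.
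\end{abstract}

\maketitle

\section*{Introduction}

This note concerns a basic question about hyperbolic space: how much volume can be enclosed by $N$ hyperplanes? Write $\Vmax_n(N)$ for the supremum of the volumes of convex polytopes in $\HH^n$ with at most $N$ facets. The corresponding question for vertices is well understood. I.~Benjamini and R.~Eldan \cite{BE} proved that the convex hull of $N$ points of $\HH^n$ has volume at most $C_nN$, and B.~Bowditch \cite{Bow} had earlier found polynomial bounds in pinched negative curvature. However, many of the polytopes one meets, such as Dirichlet domains and chambers of reflection groups, are given by their facets. Benjamini and Eldan point out that their theorem bounds the covolume of a reflection group in terms of the number of generators. Combined with the Upper Bound Theorem \cite{McM}, it gives the right-hand inequality in
\[
c_nN\le \Vmax_n(N)\le C_nN^{\lfloor n/2\rfloor};
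\]
the left-hand one is elementary. This decides the matter for $n\le3$, where much finer estimates are known (see \cite{Atk,EV}). The \emph{inradius} of a polytope with $N$ facets is $O(\log N)$ in every dimension \cite{RivB}. For the volume, we know of no improvement of either inequality for any $n\ge4$. In particular, it was not known in any such dimension whether the theorem of Benjamini and Eldan holds with facets in place of vertices.

We show that it holds in dimension $4$, although a $4$-polytope with $N$ facets can have quadratically many vertices, and that it fails in every higher dimension. More precisely,
\[
\Vmax_4(N)\asymp N,\qquad
N^{3/2}\lesssim \Vmax_5(N)\lesssim N^{3/2}\log N,\qquad
\Vmax_6(N)\asymp N^{5/3}.
\]
In dimension $7$ the volume is between $N^{7/4}$ and $N^2\log N$, up to constants, and for $n\ge8$
\[
N^{(n+4)/6}\lesssim \Vmax_n(N)\lesssim N^{(4n+5)/14}\log N,
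\]
with no logarithm when $n$ is even. We do not determine the exponent for $n\ge7$.

Here is the idea of the upper bounds. The Poincar\'e angle relation bounds the volume by a sum, over the vertices, of terms of the form (angle of a cone)$\times$(angle of its dual cone). There may be very many vertices, but such a term is large only if the cone is well conditioned. In that case we thicken a suitable subspace to produce many directions in which all but $j$ of the edges at the vertex point downhill. For any one direction there are at most $\binom Nj$ such vertices, so averaging over directions bounds the sum.

The paper is arranged as follows.

In Section \ref{klein} we collect what we need about the Klein model.

In Section \ref{angles} we attach to each vertex of a simple polytope some probabilities $\pi_j$, and bound their sums.

In Section \ref{dualsec} we bound the volume by angles of cones and their duals.

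In Section \ref{singular} we compare these angles with the $\pi_j$, and define an exponent $\alpha_n$. The outcome is Theorem \ref{local}.

In Sections \ref{even} and \ref{odd} we prove the upper bounds, Theorems \ref{eventhm} and \ref{oddthm}.

In Section \ref{estimates} we prove the two linear algebra estimates used in Section \ref{singular}.

In Section \ref{five} we construct polytopes of volume about $N^{3/2}$ in $\HH^5$, and in Section \ref{higher} we extend the construction to all dimensions.

\subsection*{Notation}
A \emph{polytope} in $\HH^n$ is an intersection of finitely many closed half-spaces which has non-empty interior and finite volume; its volume is $V(P)$. We always assume $N\ge n+1$. We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on the dimension, and $X\asymp Y$ if also $Y\lesssim X$.

Lebesgue measure is denoted by $\lambda$, the closed Euclidean unit ball by $B$, and a standard Gaussian vector by $g$; the dimension will be clear from the context. The \emph{angle} of a convex cone $K\subset\RR^d$ is
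\[
\nu(K)=\lambda(K\cap B)/\lambda(B)=\prob(g\in K).
\]
Its \emph{shadow} $\shad(K)$ is the largest $(d-1)$-volume of an orthogonal projection of $K\cap B$ to a hyperplane. The \emph{singular values} $\sigma_1\ge\sigma_2\ge\cdots$ of a list of vectors are those of the matrix having these vectors as rows.

\section{The Klein model of $\HH^n$}
\label{klein}

In the Klein model, $\HH^d$ is the interior of $B\subset\RR^d$, and half-spaces are cut out by Euclidean half-spaces. In polar coordinates the metric is
\[
\frac{dr^2}{(1-r^2)^2}+\frac{r^2|du|^2}{1-r^2}
\]
(see, e.g., \cite{RivA}), so the volume element is $(1-|x|^2)^{-(d+1)/2}\,dx$.

\begin{lemma}
\label{simple}
The supremum $\Vmax_n(N)$ is unchanged if it is taken only over simple Euclidean polytopes which lie in the interior of $B$ and contain the origin in their interior.
\end{lemma}
\begin{proof}
Move an interior point of $P$ to the origin, and let $\widetilde P$ be the Euclidean polyhedron defined by the same inequalities as $P$. If $\widetilde P$ contained a point $x$ with $|x|>1$, then $x/|x|$ would be interior to $\widetilde P$, and $V(P)$ would be infinite. So $\widetilde P\subset B$. For $r<1$ the polytope $r\widetilde P$ lies in the interior of $B$, and $V(r\widetilde P)\to V(P)$ as $r\to1$. A small generic translation of the facet hyperplanes makes $r\widetilde P$ simple and changes its volume arbitrarily little.
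\end{proof}

For $|z|<1$ put $\eta(z)=\sqrt{1-|z|^2}$. Let $D_z$ be the linear map which multiplies $z$ by $\eta(z)$ and fixes $z^\perp$. The unit ball of the hyperbolic metric at $z$ is a multiple of $D_zB$. So the hyperbolic angle of a cone $K$ of tangent vectors at $z$ is
\[
\nu_z(K)=\frac{\lambda(K\cap D_zB)}{\lambda(D_zB)}=\prob(D_zg\in K).
\]
\begin{lemma}
\label{compare}
We have $\nu_z(K)\le \nu(K)/\eta(z)$ and $\nu_z(K)\lesssim\shad(K)$.
\end{lemma}
\begin{proof}
The ellipsoid $D_zB$ has volume $\eta(z)\lambda(B)$. It is contained in $B$, and also in a slab of width $2\eta(z)$.
\end{proof}

\section{Angles of simple polytopes}
\label{angles}

Let $Q\subset\RR^d$ be a simple polytope and $z$ a vertex. Let $a_1,\dots,a_d$ be outer normals of the facets through $z$, and let $a_1^*,\dots,a_d^*$ be the dual basis. The edges of $Q$ leave $z$ in the directions $-a_i^*$. The faces through $z$ correspond to the subsets $I\subset\{1,\dots,d\}$: the face lies in the facets indexed by $I$, and has codimension $|I|$. All of these objects depend on $z$, but we omit this from the notation.

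\begin{lemma}
\label{one}
For every non-empty face $F$ of $Q$, including $Q$ itself,
\[
\sum_{z}\prob(a_i^*\cdot g\ge0\text{ for all }i\notin I)=1,
\]
where $z$ runs over the vertices of $F$, and $I$ is the subset corresponding to $F$ at $z$.
\end{lemma}
\begin{proof}
The event in question says that $x\mapsto g\cdot x$ attains its maximum over $F$ at $z$. Almost surely this happens for exactly one vertex.
\end{proof}

\begin{definition}
We let $\pi_j(z)$ be the probability that at most $j$ of the numbers $a_1^*\cdot g,\dots,a_d^*\cdot g$ are negative.
\end{definition}

The next statement is an averaged form of the counting used in proofs of the Upper Bound Theorem \cite{McM,Sei}.

\begin{corollary}
\label{count}
If $Q$ has at most $N$ facets and $j\le d$, then $\sum_z\pi_j(z)\le\binom Nj$.
\end{corollary}
\begin{proof}
If at most $j$ of the numbers are negative, their indices lie in a set $I$ with $|I|=j$. Now sum Lemma \ref{one} over the faces of codimension $j$, of which there are at most $\binom Nj$.
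\end{proof}

\section{Chambers and their duals}
\label{dualsec}

For a sign vector $\epsilon\in\{\pm1\}^d$ put
\[
C_\epsilon=\{x:\epsilon_i\,a_i^*\cdot x\ge0\text{ for all }i\},\qquad
C_\epsilon^*=\{u:\epsilon_i\,a_i\cdot u\ge0\text{ for all }i\}.
\]
We call the $2^d$ cones $C_\epsilon$ the \emph{chambers} of $Q$ at $z$. They do not change when $Q$ is translated or dilated.

We shall use the following classical relation (see \cite{Hec}, or \cite[Theorem 2.7]{KS} and the references there).

\begin{theorem}[Poincar\'e relation]
\label{poincare}
Let $d$ be even and let $Q$ be a compact convex polytope in $\HH^d$. Let $\beta(F)$ be the interior angle of $Q$ along a face $F$, as a fraction of the full angle, so that $\beta(Q)=1$. Then
\[
\sum_F(-1)^{\dim F}\beta(F)=(-1)^{d/2}\,\frac{2V(Q)}{\operatorname{vol}(\mathbb S^d)},
\]
the sum being over all non-empty faces, including $Q$.
\end{theorem}

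We distribute this sum among the vertices. The sign changes which appear are of the same kind as those in Lawrence's decomposition of a simple polytope \cite{Law}.

\begin{theorem}
\label{dualthm}
Let $d$ be even and let $Q$ be a simple polytope in the interior of $B\subset\RR^d$. Then
\[
V(Q)\lesssim\sum_z\sum_C\nu(C)\,\nu_z(C^*),
\]
where $z$ runs over the vertices of $Q$ and $C$ over the chambers at $z$.
\end{theorem}
\begin{proof}
The angle $\beta(F)$ depends only on the dihedral angles between the facet hyperplanes containing $F$, so it can be measured at any vertex $z$ of $F$. If $u=D_zg'$, with $g'$ an independent copy of $g$, then
\[
\beta(F)=\prob(a_i\cdot u\le0\text{ for all }i\in I).
\]
Multiply this by the identity of Lemma \ref{one}, and note that $(-1)^{\dim F}=(-1)^{|I|}$. We obtain
\begin{align*}
\sum_F(-1)^{\dim F}\beta(F)
&=\sum_z\sum_I(-1)^{|I|}\,\prob(a_i\cdot u\le0,\ i\in I)\,\prob(a_i^*\cdot g\ge0,\ i\notin I)\\
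&=\sum_z\mathbb E\prod_{i=1}^d\bigl(\mathbf 1[a_i^*\cdot g\ge0]-\mathbf 1[a_i\cdot u\le0]\bigr).
\end{align*}
The product has absolute value at most $1$. Outside a null event, it vanishes unless $a_i^*\cdot g$ and $a_i\cdot u$ have the same sign for every $i$, that is, unless $g\in C$ and $u\in C^*$ for some chamber $C$. Now apply Theorem \ref{poincare}.
\end{proof}

\section{Angles and singular values}
\label{singular}

The two lemmas below are proved in Section \ref{estimates}. The first says that the angles of a chamber and of its dual can both be large only if, after a suitable scaling, the vectors $a_i^*$ are well conditioned.

\begin{lemma}
\label{conelemma}
Let $a_1,\dots,a_d$ be a basis of $\RR^d$ and let $C=C_\epsilon$ be one of its chambers. There are $\theta_1,\dots,\theta_d>0$ such that the singular values of $a_1^*/\theta_1,\dots,a_d^*/\theta_d$ satisfy
\[
\nu(C)\nu(C^*)\lesssim\prod_{i=1}^{d}\min(\sigma_i,\sigma_i^{-1}),\qquad
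\nu(C)\shad(C^*)\lesssim\prod_{i=1}^{d-1}\min(\sigma_i,\sigma_i^{-1}).
\]
\end{lemma}

The second says that well conditioned linear forms have lopsided signs with substantial probability. From now on $n\ge3$, the index $j$ runs over the integers with $1\le j\le(n-1)/2$, and
\[
t_j=n-1-2j.
\]

\begin{lemma}[Sign Lemma]
\label{signlemma}
Let $b_1,\dots,b_n\in\RR^n$ have singular values $\sigma_1\ge\dots\ge\sigma_n$, with $\sigma_{n-j}>0$. Then
\[
\prob(\text{at most $j$ of the $b_i\cdot g$ are negative})\gtrsim\prod_{i=1}^{t_j}\frac{\sigma_{n-j}}{\sigma_i}.
\]
\end{lemma}

We will take a weighted geometric mean of these inequalities.

\begin{definition}
\label{alphadef}
Let $\alpha_n$ be the minimum of $\sum_j jp_j$ over all weights with
\[
p_j\ge0,\qquad \sum_jp_j=1,\qquad t_jp_j\le1.
\]
We fix weights $p_j$ attaining the minimum.
\end{definition}

\begin{example}
The best choice is $p_j=1/t_j$ for $j=1,2,\dots$ until the mass runs out. This gives
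\[
\begin{array}{c|ccccc}
n&4&5&6&7&8\\ \hline
(p_j)&(1)&(\frac12,\frac12)&(\frac13,\frac23)&(\frac14,\frac12,\frac14)&(\frac15,\frac13,\frac7{15})\\[2pt]
\alpha_n&1&3/2&5/3&2&34/15
\end{array}
\]
\end{example}

\begin{lemma}
\label{alphabound}
For all $n\ge3$ we have $\alpha_n\le(4n+5)/14$.
\end{lemma}
\begin{proof}
Let $J=\lfloor3(n-2)/7\rfloor$, so that $(3n-12)/7\le J<(n-2)/2$. By convexity,
\[
\sum_{j=1}^J\frac1{t_j}\le\int_{1/2}^{J+1/2}\frac{du}{n-1-2u}
=\frac12\log\frac{n-2}{n-2-2J}\le\frac12\log7<1.
\]
So we may give weight $1/t_j$ to each $j\le J$, and the remaining weight to $j=\lfloor(n-1)/2\rfloor$, for which $t_j\le1$. Since $j=(n-1-t_j)/2$, the weighted mean of $j$ is at most $(n-1-J)/2\le(4n+5)/14$.
\end{proof}

\begin{theorem}
\label{local}
Let $P\subset\RR^n$ be a simple polytope with at most $N$ facets, and put $\Phi(z)=\prod_j\pi_j(z)^{p_j}$ for each vertex $z$.
\begin{enumerate}
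\item We have $\sum_z\Phi(z)\le N^{\alpha_n}$.
\item If $C$ is a chamber of $P$ at $z$, then $\nu(C)\shad(C^*)\lesssim\Phi(z)$.
\item If $F$ is a facet through $z$, and $C$ is a chamber at $z$ of the $(n-1)$-dimensional polytope $F$, then $\nu(C)\nu(C^*)\lesssim\Phi(z)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from H\"older's inequality and Corollary \ref{count}:
\[
\sum_z\Phi(z)\le\prod_j\Bigl(\sum_z\pi_j(z)\Bigr)^{p_j}\le\prod_jN^{jp_j}.
\]

For the other parts, take any $\theta_1,\dots,\theta_n>0$ and apply the Sign Lemma to $b_i=a_i^*/\theta_i$. The signs of the $b_i\cdot g$ do not depend on the $\theta_i$, so
\[
\Phi(z)\gtrsim\prod_j\prod_{i=1}^{t_j}\Bigl(\frac{\sigma_{n-j}}{\sigma_i}\Bigr)^{p_j}.
\]
The value $\sigma_n$ does not occur on the right. For $i\le n-1$, the exponent of $\sigma_i$ in the numerator is either $0$ or a single number $t_jp_j\le1$. Its exponent in the denominator is at most $\sum_jp_j=1$. So its net exponent lies in $[-1,1]$, and
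\begin{equation}
\label{phibound}
\Phi(z)\gtrsim\prod_{i=1}^{n-1}\min(\sigma_i,\sigma_i^{-1}).
\end{equation}
Part (2) follows by taking the $\theta_i$ from Lemma \ref{conelemma}.

For part (3), number the normals so that $a_n$ is normal to $F$. The outer normals of $F$ at $z$ are the projections of $a_1,\dots,a_{n-1}$ to $a_n^\perp$, and their dual basis in $a_n^\perp$ is $a_1^*,\dots,a_{n-1}^*$. Take $\theta_1,\dots,\theta_{n-1}$ from Lemma \ref{conelemma}, applied in $a_n^\perp$, and let $\theta_n\to\infty$ in \eqref{phibound}. Then $\sigma_1,\dots,\sigma_{n-1}$ tend to the singular values of $a_1^*/\theta_1,\dots,a_{n-1}^*/\theta_{n-1}$, and the first inequality of Lemma \ref{conelemma} finishes the proof.
\end{proof}

\section{Applications to even dimensions}
\label{even}

\begin{theorem}
\label{eventhm}
If $n\ge4$ is even, then $\Vmax_n(N)\lesssim N^{\alpha_n}$. In particular,
\[
\Vmax_4(N)\lesssim N,\qquad \Vmax_6(N)\lesssim N^{5/3}.
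\]
\end{theorem}
\begin{proof}
Let $P$ be as in Lemma \ref{simple}. By Theorem \ref{dualthm}, Lemma \ref{compare} and Theorem \ref{local},
\[
V(P)\lesssim\sum_z\sum_C\nu(C)\shad(C^*)\lesssim\sum_z\Phi(z)\le N^{\alpha_n}.\qedhere
\]
\end{proof}

\begin{corollary}
There is an absolute constant $c>0$ such that every convex fundamental polytope of a lattice $\Gamma$ of isometries of $\HH^4$ has at least $c\,V(\HH^4/\Gamma)$ facets.
\end{corollary}

\begin{remark}
Both special cases in Theorem \ref{eventhm} are sharp up to the constant, by Corollary \ref{lowercor} below.
\end{remark}

\section{Applications to odd dimensions}
\label{odd}

When $n$ is odd, the angle sum of $P$ does not determine its volume. But the facets have even dimension $m=n-1$, and we can apply Theorem \ref{dualthm} to them.

Let $P$ be as in Lemma \ref{simple}. Let $F$ be a facet, lying in the hyperplane $a\cdot x=h$ with $|a|=1$ and $0<h<1$, and put $\rho=\sqrt{1-h^2}$. For $l=0,1,2,\dots$ set
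\[
F_l=\frac{F-ha}{\rho\sqrt{1+4^{-l}}}.
\]
This is a simple polytope in the interior of the unit ball of $a^\perp$. We regard it as a polytope in $\HH^m$.

\begin{lemma}
\label{conevol}
The cone from the origin over $F$ has volume $\lesssim\sum_{l\ge0}2^{-l}V(F_l)$.
\end{lemma}
\begin{proof}
The points of the cone are $x=r(ha+y)$, with $0\le r\le1$ and $y\in F-ha$, and $dx=hr^{n-1}\,dr\,dy$. Put $\delta=\rho^2-|y|^2=1-|ha+y|^2$. Then
\[
1-|x|^2\ge\max(1-r,\delta)\ge(1-r+\delta)/2.
\]
Integrating first in $r$, we find that the volume of the cone is
\[
\lesssim\int_{F-ha}(\rho^2-|y|^2)^{-m/2}\,dy=\int_{F'}(1-|y|^2)^{-m/2}\,dy,
\qquad F'=\frac{F-ha}\rho.
\]
For $y\in F'$, consider the $l\ge0$ with $1-|y|^2\le4^{-l}<4(1-|y|^2)$. This single term shows that
\[
(1-|y|^2)^{-m/2}\lesssim\sum_{l\ge0}2^{-l}\,(1+4^{-l}-|y|^2)^{-(m+1)/2}.
\]
Finally, a change of scale gives
\[
\int_{F'}(1+4^{-l}-|y|^2)^{-(m+1)/2}\,dy=\frac{V(F_l)}{\sqrt{1+4^{-l}}}.\qedhere
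\]
\end{proof}

\begin{theorem}
\label{oddthm}
If $n\ge5$ is odd, then $\Vmax_n(N)\lesssim N^{\alpha_n}\log N$. In particular,
\[
\Vmax_5(N)\lesssim N^{3/2}\log N.
\]
\end{theorem}
\begin{proof}
Let $z$ be a vertex of a facet $F$, and let $z_l$ be the corresponding vertex of $F_l$. The chambers of $F_l$ at $z_l$ are those of $F$ at $z$. Lemma \ref{conevol} and Theorem \ref{dualthm} give
\[
V(P)\lesssim\sum_F\sum_{z\in F}\sum_C\nu(C)\sum_{l\ge0}2^{-l}\nu_{z_l}(C^*).
\]
Since $|z_l|^2\le1/(1+4^{-l})$, we have $\eta(z_l)\ge2^{-l}/\sqrt2$. So by Lemma \ref{compare}, the $l$-th term of the inner sum is at most $\sqrt2\,\nu(C^*)$. It is also at most $2^{-l}$. Use the first bound for $l\le n\log_2N$ and the second for the remaining $l$. The inner sum is then
\[
\lesssim\nu(C^*)\log N+N^{-n}.
\]
There are at most $N^n$ vertices, and each lies in $n$ facets. By parts (3) and (1) of Theorem \ref{local},
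\[
V(P)\lesssim1+\log N\sum_z\Phi(z)\lesssim N^{\alpha_n}\log N.\qedhere
\]
\end{proof}

\section{Two estimates}
\label{estimates}

\begin{proof}[Proof of Lemma \ref{conelemma}]
Let $\theta_i$ be the maximum of $|a_i^*\cdot x|$ over $x\in C\cap B$. It is positive, since $C$ has interior points. Let $M$ be the matrix with rows $a_i^*/\theta_i$. Then $M^{-T}$ has rows $\theta_ia_i$.

If $x\in C\cap B$, then $|Mx|\le\sqrt d$. If $u\in C^*\cap B$, choose $x\in C\cap B$ with $|a_i^*\cdot x|=\theta_i$. In the expansion
\[
x\cdot u=\sum_k(a_k^*\cdot x)(a_k\cdot u)
\]
every term is non-negative, so $\theta_i|a_i\cdot u|\le x\cdot u\le1$. Thus $|M^{-T}u|\le\sqrt d$.

Take coordinates along the right singular vectors of $M$. We have shown that $C\cap B$ lies in a box with sides $\lesssim\min(1,\sigma_i^{-1})$, and that $C^*\cap B$ lies in a box with sides $\lesssim\min(1,\sigma_i)$. Multiplying the two volumes gives the first inequality. A projection of a box to a hyperplane has volume at most the total area of the facets of the box. Hence $\shad(C^*)\lesssim\prod_{i\le d-1}\min(1,\sigma_i)$, which gives the second.
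\end{proof}

In the proof of the Sign Lemma, we first make $t_j$ of the forms vanish. By symmetry, a majority of the other $2j+1$ are non-negative at least half of the time. We then thicken, so that the vanishing forms become positive. The forms which vanish have to be chosen so that the thickening does not disturb the others.

\begin{proof}[Proof of Lemma \ref{signlemma}]
Write $t=t_j$ and $k=n-j$. For a set $J$ of indices, let $\Delta(J)$ be the $|J|$-dimensional volume of the parallelepiped spanned by the $b_i$, $i\in J$. It is the product of the singular values of these vectors, and the $i$-th of those is at most $\sigma_i$.

\emph{Choice of the subspace.} Choose $J$ with $|J|=k$ and $\Delta(J)$ maximal. By the Cauchy--Binet formula, $\Delta(J)\gtrsim\sigma_1\cdots\sigma_k$. So the least singular value $s$ of $(b_i)_{i\in J}$ satisfies $s\gtrsim\sigma_k$. In particular these vectors are independent; let $U$ be their span.

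For each of the $j$ indices $l\notin J$, write the orthogonal projection of $b_l$ to $U$ as $\sum_{i\in J}\gamma_{li}b_i$. Put $\gamma_l=\max_i|\gamma_{li}|$, and mark one index $i\in J$ at which this maximum is attained. At least $k-j=t+1$ elements of $J$ are unmarked. Let $T$ consist of $t$ of them, and let $L$ be the span of the $b_i$, $i\in T$. Any combination $\sum_{i\in J}c_ib_i$ has norm at least $s\max_i|c_i|$, and the index marked for $l$ is not in $T$. Therefore
\begin{equation}
\label{far}
\dist(b_l,L)\ge s\gamma_l\qquad(l\notin J).
\end{equation}

\emph{The thickening.} Let $\delta>0$ be a small constant depending only on $n$. For $v\in[0,\delta s]^T$, let $u(v)\in U$ be defined by
\[
b_i\cdot u(v)=v_i\quad(i\in T),\qquad b_i\cdot u(v)=0\quad(i\in J\setminus T).
\]
Then $|u(v)|\le|v|/s\le\delta\sqrt n$. For $l\notin J$ we have $b_l\cdot u(v)=\sum_{i\in T}\gamma_{li}v_i$. With \eqref{far}, this gives
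\begin{equation}
\label{small}
|b_i\cdot u(v)|\le n\delta\dist(b_i,L)\qquad\text{for every }i\notin T.
\end{equation}

\emph{The majority.} Let $G$ be the set of $w\in B\cap L^\perp$ such that
\begin{equation}
\label{big}
|b_i\cdot w|\ge n\delta\dist(b_i,L)\qquad\text{for every }i\notin T.
\end{equation}
The projection of $b_i$ to $L^\perp$ has length $\dist(b_i,L)$. So each of these conditions removes at most a slab of width $2n\delta$, and for small $\delta$ the set $G$ has at least half the volume of $B\cap L^\perp$. There are $2j+1$ indices outside $T$. Let $G^+$ be the set of $w\in G$ for which $b_i\cdot w\ge0$ for at least $j+1$ of them. If $w\in G$, then $w$ or $-w$ lies in $G^+$, so $G^+$ has at least half the volume of $G$.

Now consider $x=w+u(v)$, with $w\in G^+$ and $v\in[0,\delta s]^T$. For $i\in T$ we have $b_i\cdot x=v_i\ge0$. For $i\notin T$ with $b_i\cdot w\ge0$, we have $b_i\cdot x\ge0$ by \eqref{small} and \eqref{big}. So at most $j$ of the numbers $b_i\cdot x$ are negative.

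The map $(w,v)\mapsto x$ is linear and injective. The projection of $x$ to $L$ is the vector with $b_i\cdot x=v_i$ for $i\in T$, so the Jacobian of the map is $1/\Delta(T)\ge1/(\sigma_1\cdots\sigma_t)$. The points $x$ therefore fill a set of measure
\[
\gtrsim\frac{(\delta s)^t}{\sigma_1\cdots\sigma_t}\gtrsim\frac{\sigma_{n-j}^{\,t}}{\sigma_1\cdots\sigma_t}.
\]
This set lies in the ball of radius $1+\delta\sqrt n$, where the Gaussian density is bounded below.
\end{proof}

\section{Explicit lower bound in $\HH^5$}
\label{five}

In this section we show

\begin{theorem}
\label{fivethm}
We have $\Vmax_5(N)\gtrsim N^{3/2}$.
\end{theorem}

We use the upper half-space model $\{(p,h):p\in\RR^{n-1},\ h>0\}$. Its hyperplanes are vertical hyperplanes and hemispheres centered on $h=0$, and its volume element is $h^{-n}\,dp\,dh$. So for $f>0$, the region $\{p\in\Omega,\ h^2\ge f(p)\}$ has volume
\begin{equation}
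\label{halfspace}
\frac1{n-1}\int_\Omega f(p)^{-(n-1)/2}\,dp.
\end{equation}
The plan is to take a long cylinder $\Omega$, and to cover it, only just, by a row of balls. The walls of the cylinder are shared by all the balls, and this is the source of the superlinear growth. (Cylinders play a similar part in examples of large Delaunay triangulations \cite{Eri}.)

\subsection{Approximating a ball}
The following is standard.

\begin{lemma}
\label{net}
For $d\ge1$ and $R\ge1$ there is a Euclidean polytope $Q(d,R)\subset\RR^{d+1}$ with $\lesssim R^d$ facets such that
\[
RB\subset Q(d,R)\subset\sqrt{R^2+1}\,B.
\]
It contains the shell $A(d,R)=\{R^2-1\le|y|^2\le R^2\}$, and $\lambda(A(d,R))\gtrsim R^{d-1}$.
\end{lemma}
\begin{proof}
Let $\varphi=\arctan(1/R)$, and take a maximal set of unit vectors $e$ with pairwise angles at least $\varphi$. It has $\lesssim R^d$ elements. Define the polytope by the inequalities $e\cdot y\le R$. Any non-zero $y$ in it makes an angle at most $\varphi$ with some $e$, so $|y|\le R/\cos\varphi=\sqrt{R^2+1}$. The shell has measure
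\[
\lambda(B)R^{d+1}\bigl(1-(1-R^{-2})^{(d+1)/2}\bigr)\ge\lambda(B)R^{d-1}.\qedhere
\]
\end{proof}

\subsection{The polytope}
Let $M$ be a positive integer and $R=\sqrt M$. Write $p=(x,y)\in\RR\times\RR^3$, and let $P\subset\HH^5$ be given by
\[
0\le x\le M,\qquad y\in Q(2,R),\qquad (x-q)^2+|y|^2+h^2\ge R^2+2\quad(q=0,\dots,M).
\]
This is an intersection of $\lesssim M$ half-spaces. It is the region $h^2\ge f$ over $\Omega=[0,M]\times Q(2,R)$, where
\[
f(x,y)=R^2+2-|y|^2-\dist(x,\mathbb Z)^2.
\]
On $\Omega$ we have $f\ge3/4$, so $P$ has finite volume. On $[0,M]\times A(2,R)$ we have $f\le3$. By \eqref{halfspace} and Lemma \ref{net},
\[
V(P)\gtrsim MR=M^{3/2}.
\]
Taking $M$ to be the integer part of a small multiple of $N$ proves Theorem \ref{fivethm} for large $N$. For bounded $N$, a simplex suffices.

\section{Higher dimensions}
\label{higher}

In general we use a product of balls of different radii as the cross-section of the cylinder.

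\begin{theorem}
\label{lowerthm}
Suppose that $n-2=\sum_{i=1}^k(d_i+1)$, with integers $d_i\ge1$. Then
\[
\Vmax_n(N)\gtrsim N^{\,1+\sum_i(1-1/d_i)}.
\]
\end{theorem}
\begin{proof}
Let $R_i=M^{1/d_i}$ and $R^2=\sum_iR_i^2$. The product $Q=\prod_iQ(d_i,R_i)\subset\RR^{n-2}$ has $\lesssim M$ facets. Define $P\subset\HH^n$ by
\[
0\le x\le M,\qquad y\in Q,\qquad (x-q)^2+|y|^2+h^2\ge R^2+k+1\quad(q=0,\dots,M).
\]
Again $P$ has $\lesssim M$ facets. It is the region $h^2\ge f$ over $[0,M]\times Q$, with
\[
f(x,y)=R^2+k+1-|y|^2-\dist(x,\mathbb Z)^2.
\]
On $Q$ we have $|y|^2\le R^2+k$, so $f\ge3/4$ and $P$ has finite volume. If $y\in\prod_iA(d_i,R_i)$, then $|y|^2\ge R^2-k$, so $f\le2k+1$. Hence
\[
V(P)\gtrsim M\prod_iR_i^{d_i-1}=M^{\,1+\sum_i(1-1/d_i)},
\]
and we choose $M$ as before.
\end{proof}

\begin{corollary}
\label{lowercor}
We have $\Vmax_4(N)\gtrsim N$ and $\Vmax_7(N)\gtrsim N^{7/4}$. For $n=5$, $n=6$ and all $n\ge8$,
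\[
\Vmax_n(N)\gtrsim N^{(n+4)/6}.
\]
In particular, $\Vmax_n(N)=O(N)$ if and only if $n\le4$.
\end{corollary}
\begin{proof}
For $n=4$ and $n=7$ take a single factor, with $d_1=1$ and $d_1=4$ respectively. In the other cases $n-2$ is a sum of threes and fours, so we can take every $d_i$ to be $2$ or $3$. For these values $1-1/d_i=(d_i+1)/6$, and the exponent is $1+(n-2)/6$. The last assertion follows from these bounds, Theorem \ref{eventhm}, and the known cases $n\le3$.
\end{proof}

Together with Theorems \ref{eventhm} and \ref{oddthm} and Lemma \ref{alphabound}, this proves all the estimates stated in the introduction. The exponents of the upper and lower bounds agree for $n\le6$, and we are left with:

\begin{question}
Is the exponent of Corollary \ref{lowercor} the true one for $n\ge7$? Can the logarithm be removed from Theorem \ref{oddthm}?
\end{question}

\end{document}
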